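\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
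\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Fact}{Fact}

\begin{document}

\title[Virtual reflection groups]{A Chevalley-Shephard-Todd theorem for virtual reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A virtual reflection group, in the sense of Bessis and Ripoll, is a finite weighted homogeneous map $\BC^n\to\BC^n$ which is ramified at every point above its branch locus. Quotient maps of complex reflection groups are the Galois examples, and Lyashko-Looijenga morphisms provide non-Galois ones. We prove that the branch locus of any virtual reflection group is the discriminant of an actual finite complex reflection group. The reflections of this group can be given any orders between $2$ and the smallest ramification indices of the map. We deduce that the branch locus and the ramification locus are free divisors with $K(\pi,1)$ complements, and we extend Steinberg's theorem and the Shephard-Todd product formula to all virtual reflection groups. For a Lyashko-Looijenga morphism, the product formula becomes Chapoton's formula for multichains of noncrossing partitions.
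\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be a finite group of linear transformations of $V=\BC^n$. By the theorem of Chevalley, Shephard and Todd, the orbit space $V/W$ is an affine space exactly when $W$ is generated by reflections. The quotient map is then a finite weighted homogeneous map $\BC^n\to\BC^n$. Its branch locus, the \emph{discriminant} of $W$, is a very special hypersurface: it is a free divisor \cite[Ch.~6]{OT}, and its complement is a $K(\pi,1)$ space \cite{Bessis}.

While studying factorizations of Coxeter elements, Ripoll \cite{RipLL} found that the \emph{Lyashko-Looijenga morphisms} $\LL$ behave in many ways like these quotient maps, although they are usually not Galois. The common framework, set up in \cite{RipV}, involves the following data (see Sec.~\ref{subsec:vrg}):
\begin{itemize}
\item a finite extension $A\subseteq B$ of positively graded polynomial algebras in $n$ variables, and the corresponding map $F:Y=\Spec B\to M=\Spec A$;
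\item the branch locus $\CH\subseteq M$, its irreducible components $\CH_1,\dots,\CH_r$, and its preimage $\CK=F^{-1}(\CH)$;
\item for each $i$, the \emph{smallest} ramification index $\eps_i$ of a component of $\CK$ above $\CH_i$.
\end{itemize}

\begin{defi}\label{def:vrg}
The extension is \emph{well-ramified}, or is a \emph{virtual reflection group}, if $\eps_i\geq 2$ for all $i$.
\end{defi}

The second name is due to Bessis. Ripoll extended to this setting the classical factorizations of the Jacobian and of the discriminant, and he raised two problems. The first is to determine how far the analogy with reflection groups goes, and whether virtual reflection groups have an invariant theory (\cite[Introduction]{RipV}, \cite[Sec.~3.4]{RipLL}). The second is to understand Chapoton's formula \cite{Chapoton}, which counts multichains in noncrossing partition lattices, as a ramification formula for $\LL$ \cite[Sec.~4.2]{RipLL}.

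Definition~\ref{def:vrg} is a condition in codimension one, and it mentions no group. We show that it nevertheless forces the target of $F$ to be the orbit space of a reflection group.

\begin{theo*}[see Thm.~\ref{thm:main}, Cor.~\ref{cor:free} and Thm.~\ref{thm:formula}]
Let $A\subseteq B$ be a virtual reflection group, and choose integers $m_1,\dots,m_r$ with $2\leq m_i\leq\eps_i$. Then:
\begin{enumerate}[(a)]
\item there exist a finite complex reflection group $W\subseteq\GL(V)$, with $V$ graded, and a graded isomorphism $A\simeq\BC[V]^W$ which identifies $\CH$ with the discriminant of $W$; the reflecting hyperplanes above $\CH_i$ have pointwise stabilizers of order $m_i$;
\item $\CH$ and $\CK$ are free divisors, and $M-\CH$ and $Y-\CK$ are $K(\pi,1)$ spaces;
\item the cardinality $f(L)$ of a fiber of $F$ is constant along the stratum of $V/W$ attached to a flat $L$ of $W$, and if $w_1,\dots,w_n$ are the degrees of the variables of $B$, then
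\[ \sum_{L} |W_L|\,f(L)\,\chi_L(s)=|W|\prod_{j=1}^n\Big(1+\frac{s}{w_j}\Big), \]
where $W_L$ is the pointwise stabilizer of $L$, and $\chi_L$ is a graded version of the characteristic polynomial of the arrangement restricted to $L$ (see Sec.~\ref{subsec:formula}).
\end{enumerate}
\end{theo*}

Point (a) is the main result. It characterizes the discriminants of complex reflection groups, among weighted homogeneous hypersurfaces, as the branch loci of well-ramified maps. Its proof does not use the Shephard-Todd classification. In general $W$ is not the monodromy group of $F$, and $F$ does not factor through $V$: in Example~\ref{ex:B2}, $F$ has degree $12$ and $W$ has order $8$.

The closest earlier result is Gurjar's conjecture, recently proved in \cite{Xu} and \cite{Loc}: a normal singularity with a finite smooth cover is a quotient singularity. It gives (a) when each $m_i$ \emph{divides} all the ramification indices above $\CH_i$, because $F$ then lifts to the cover of $M$ branched to order $m_i$ along $\CH_i$. This already fails for the morphism $\LL$ of type $A_3$, which has indices $2$ and $3$ above the same component. We only assume inequalities, and the cover that we have to uniformize receives no map from $Y$.

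The proof of (a) goes as follows:
\begin{enumerate}
\item the poles that a tensor of type $(1,2)$ may have along a divisor, if it is to become holomorphic on a cyclic cover of degree $e$, are the same for all $e\geq 2$; so the trace of $F$ applies to these tensors (Sec.~\ref{subsec:trace});
\item such tensors are the differences of connections, and we deduce that $M$ has a torsion-free orbifold connection with orders $m_i$ (Sec.~\ref{subsec:conn});
\item the traces of its curvature lift to invariant covariant tensors on $Y$, hence vanish; so the tangent bundle has a filtration with flat quotients (Sec.~\ref{subsec:nilp});
\item it follows that the universal orbifold cover of $M$ is a vector space (Sec.~\ref{subsec:unif}).
\end{enumerate}

Connections with prescribed residues along reflecting hyperplanes are the subject of \cite{CHL}; here we build the connection first and recover the group from it. The principle that positivity forces holomorphic connections to be nearly flat is known for projective manifolds, see \cite{Biswas}. Step (4) follows the pattern of the uniformization theorems of \cite{GKP,Dailly}, and it uses theorems of Braun \cite{Braun} and of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP}.

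\begin{remark}
For $F=\LL$, point (c) is Chapoton's formula (Cor.~\ref{cor:chapoton}), which answers the second problem. This derivation uses Bessis's description of the fibers of $\LL$, whose published proof involves case-by-case checks; we add no further ones. Earlier, the geometry of $\LL$ had given the numbers of reduced \cite{Bessis}, submaximal \cite{RipLL} and primitive \cite{Douv} factorizations of a Coxeter element. For real groups, other approaches to these enumerations are developed in \cite{Michel,CD,GLTW}.
\end{remark}

\textbf{Outline.} Section~\ref{sec:back} fixes the notation and states the results on singularities that we need. In Section~\ref{sec:conn} we construct the connection, and in Section~\ref{sec:group} the reflection group. Section~\ref{sec:fibers} deals with the fibers of $F$ and the product formula. In the last section we combine our theorem with the Shephard-Todd classification, to obtain sharp numerical constraints on well-ramified maps.

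\section{Well-ramified extensions and log terminal singularities}\label{sec:back}

\subsection{Virtual reflection groups}\label{subsec:vrg}

Let $B=\BC[y_1,\dots,y_n]$ be graded by positive rational weights $\deg y_j=w_j$. A \emph{finite graded polynomial extension} is an inclusion $A=\BC[a_1,\dots,a_n]\subseteq B$, where the $a_i$ are homogeneous and $B$ is a finite $A$-module. After rescaling the degrees so that they become integers, the gradings define actions of $\BC^*$ on $Y=\Spec B$ and $M=\Spec A$. The map $F:Y\to M$ is finite, surjective and equivariant, and $F^{-1}(0)=\{0\}$. We denote its degree by $N$.

The branch locus $\CH$ is the image of the zero set of the Jacobian $J$ of $F$. Each component $\CH_i$ has an irreducible homogeneous equation $\delta_i\in A$. Above $M-\CH$, the map $F$ is an unramified covering. Definition~\ref{def:vrg} is one of the equivalent forms of the well-ramified property given in \cite[Prop.~3.2]{RipV}; another one is $\CK=\{J=0\}$.

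Let $p\in\CH_i$ be a smooth point of $\CH$. Choose a polydisc $U$ around $p$, with coordinates $u_1,\dots,u_n$ such that $\CH\cap U=\{u_1=0\}$. A connected normal finite cover of $U$, unramified outside $\CH$, is isomorphic to one of the cyclic covers
\[ \pi_e:(z_1,z_2,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n). \]
In particular:
\begin{equation}\label{eq:local}\tag{P}
\text{on each connected component of $F^{-1}(U)$, we have $F\simeq\pi_e$ for some $e\geq\eps_i$.}
\end{equation}

\begin{example}\label{ex:B2}
The extension $\BC[a,b]\subseteq\BC[x,y]$, with $a=x^2+y^3$ and $b=x^2y^3$, is well-ramified of degree $12$ \cite[Sec.~3.3]{RipV}. Its indices are $2$ and $3$ above $\{b=0\}$, and $2$ above $\{a^2=4b\}$. Its branch locus is the discriminant of the Coxeter group of type $B_2$.
\end{example}

\subsection{Graded reflection groups and graded covers}

By a \emph{graded reflection group} we mean a finite group $W\subseteq\GL(V)$ generated by complex reflections, together with a $W$-stable grading of $V^*$ in positive rational degrees. We allow $W$ to be reducible and to have fixed vectors. If $W$ is irreducible, then $V^*$ lies in a single degree, which we may rescale to be $1$. The discriminant of $W$ is the image in $V/W$ of the union of the reflecting hyperplanes.

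By the Riemann existence theorem, a connected finite covering of $M-\CH$ extends uniquely to a finite morphism $Z\to M$, with $Z$ a normal variety. We call $Z$ a \emph{cover of $M$ branched along $\CH$}. This makes sense for any homogeneous hypersurface $\CH$.

\begin{lemma}\label{lem:graded}
Let $q:Z\to M$ be a cover branched along $\CH$. The grading of $A$ extends to a grading of $\BC[Z]$ by nonnegative rational numbers, whose degree zero part is $\BC$, and which is preserved by deck transformations. If $Z$ is smooth at its vertex, then $Z$ is isomorphic to a graded vector space on which the deck transformations act linearly.
\end{lemma}

\begin{proof}
Put $Z'=q^{-1}(M-\CH)$. Choose $k\geq1$ such that the $k$-th power of the loop given by an orbit of the unit circle acts trivially on the fiber. The map $(t,z)\mapsto t^k\cdot q(z)$ lifts uniquely to a morphism $\BC^*\times Z'\to Z'$ which is the identity for $t=1$. By uniqueness of lifts, this is an action, and it commutes with deck transformations. It extends to $Z$ by normality. So $C=\BC[Z]$ is a graded domain, integral over $A$. Hence it has no elements of negative degree, and $C_0=\BC$.

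Let $V^*$ be a graded complement of $C_+^2$ in $C_+$, stable under the finite group of deck transformations. It generates the algebra $C$. If the vertex is smooth, then $\dim V^*=n$, so $C=\BC[V]$.
\end{proof}

\subsection{Log terminal singularities}

We refer to \cite{KM} for Kawamata log terminal (klt) pairs. A variety $Z$ is klt if the pair $(Z,0)$ is. We will use the following results.

\begin{enumerate}[(K1)]
\item Let $g:X'\to X$ be a finite surjective morphism of normal varieties. Let $\Delta,\Delta'$ be $\mathbb{Q}$-divisors, not necessarily effective, with $K_{X'}+\Delta'=g^*(K_X+\Delta)$. Then $(X,\Delta)$ is klt if and only if $(X',\Delta')$ is klt \cite[Prop.~5.20]{KM}.
\item A klt variety is Cohen-Macaulay \cite[Thms.~5.10 and 5.22]{KM}.
\item Outside a closed subset of codimension at least $3$, a klt variety is locally analytically isomorphic to a quotient of $\BC^n$ by a finite linear group without reflections \cite[Prop.~9.3]{GKKP}.
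\item Let $X$ be smooth, and let $(X,\sum(1-1/m_i)D_i)$ be klt. For a small ball $U$ around a point of $X$, the quotient of $\pi_1(U-\bigcup D_i)$ by the $m_i$-th powers of the meridians around the $D_i$ is finite \cite[Thm.~1]{Braun}.
\item A klt variety with locally free tangent sheaf is smooth \cite[Thm.~6.1]{GKKP}.
\end{enumerate}

Sheaves and their cohomology are taken in the analytic topology. We also need Scheja's extension theorem, in the following form (see \cite[Thm.~1.14]{SiuT}).

\begin{enumerate}[(S)]
\item If $Z$ is a Cohen-Macaulay affine variety and $\Sigma\subseteq Z$ is a closed algebraic subset of codimension at least $3$, then $H^1(Z-\Sigma,\CO)=0$.
\end{enumerate}

\section{The orbifold connection of a well-ramified extension}\label{sec:conn}

In Sections~\ref{sec:conn} and~\ref{sec:group} we fix a virtual reflection group $A\subseteq B$, and a tuple of integers $m=(m_1,\dots,m_r)$ with $2\leq m_i\leq\eps_i$.

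\subsection{Regular tensors and the trace}\label{subsec:trace}

\begin{defi}
Let $U\subseteq M$ be open. A holomorphic tensor field on $U-\CH$, or a holomorphic connection on the tangent bundle of $U-\CH$, is \emph{$m$-regular} if, at every smooth point of $\CH$ in $U\cap\CH_i$, its pull-back by $\pi_{m_i}$ extends holomorphically across $\{z_1=0\}$.
\end{defi}

No condition is imposed at the singular points of $\CH$. A tensor of type $(1,2)$ has one upper index and two lower indices. The next computation explains the role of the well-ramified property.

\begin{lemma}\label{lem:poles}
Let $S$ be a holomorphic tensor field on the complement of $\{u_1=0\}$ in a polydisc, and let $e,e'\geq 2$ be integers.
\begin{enumerate}[(a)]
\item If $S$ has type $(1,2)$, then $\pi_e^*S$ is holomorphic if and only if $\pi_{e'}^*S$ is.
\item If $S$ is covariant, $e\geq e'$, and $\pi_{e'}^*S$ is holomorphic, then $\pi_e^*S$ is holomorphic.
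\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a component of $S$. Let $k$ be the number of its lower indices equal to $1$, minus the number of its upper indices equal to $1$. The corresponding component of $\pi_e^*S$ is $(ez_1^{e-1})^k\,\sigma\circ\pi_e$. It is holomorphic if and only if the Laurent expansion of $\sigma$ in $u_1$ has order at least $-k(1-1/e)$.

In case (a) we have $k=-1,0,1$ or $2$. Orders are integers, so for \emph{every} $e\geq2$ the condition says that the order is at least $1,0,0$ or $-1$ respectively. In case (b) we have $k\geq0$, and the condition gets weaker as $e$ increases.
\end{proof}

Let $\CS$ be the sheaf on $M$ whose sections over $U$ are the $m$-regular tensors of type $(1,2)$ on $U-\CH$ which are symmetric in their lower indices.

\begin{propo}\label{prop:vanish}
If $\Sigma\subseteq M$ is a closed algebraic subset of codimension at least $3$, then $H^1(M-\Sigma,\CS)=0$.
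\end{propo}

\begin{proof}
Put $\CT=\Sym^2\Omega^1_Y\otimes T_Y$; this is a trivial vector bundle on $Y$. We show that $\CS$ is a direct summand of $F_*\CT$.

Let $S$ be a section of $\CS$ over $U$. By (\ref{eq:local}) and Lemma~\ref{lem:poles}(a), the tensor $F^*S$ is holomorphic on $F^{-1}(U-\Sing\CH)$. By Hartogs' theorem it extends to $F^{-1}(U)$. This defines $F^*:\CS\to F_*\CT$.

Conversely, let $S'$ be a section of $\CT$ over $F^{-1}(U)$. On $U-\CH$, define $\Tr S'$ as the sum of the $N$ tensors obtained by transporting $S'$ from the $N$ local sheets. Near a smooth point of $\CH$, a component of type $\pi_e$ contributes to this sum a tensor $S''$ such that
\[ \pi_e^*S''=\sum_g g^*S', \]
where $g$ runs over the deck group of $\pi_e$. The right-hand side is holomorphic. Since $e\geq2$, Lemma~\ref{lem:poles}(a) shows that $S''$ is $m$-regular. So we get a map $\Tr:F_*\CT\to\CS$, and $\Tr\circ F^*$ is multiplication by $N$.

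As $F$ is finite, $H^1(M-\Sigma,F_*\CT)=H^1(Y-F^{-1}(\Sigma),\CT)$. This group vanishes by (S).
\end{proof}

\subsection{Charts in codimension two}

Put $\Delta=\sum_i(1-1/m_i)\CH_i$.

\begin{lemma}\label{lem:klt}
The pair $(M,\Delta)$ is klt. If a cover $Z\to M$ branched along $\CH$ has index exactly $m_i$ along every component above $\CH_i$, then $Z$ is klt.
\end{lemma}

\begin{proof}
Write $e_Q$ for the ramification index of a component $Q$ of $\CK$. The Hurwitz formula gives
\[ F^*(K_M+\Delta)=K_Y+\sum_i\ \sum_{Q\text{ above }\CH_i}\Big(1-\frac{e_Q}{m_i}\Big)Q. \]
All the coefficients on the right are nonpositive, and $Y$ is smooth. So the pair on $Y$ is klt, and (K1) gives the first claim. In the second, $K_Z$ is the pull-back of $K_M+\Delta$, and (K1) applies again.
\end{proof}

A \emph{chart} at a point $p\in M$ consists of a ball $\Omega\subseteq\BC^n$ centered at $0$, a finite unitary group $G$, and a holomorphic map $\psi:\Omega\to M$ with $\psi(0)=p$, such that:
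\begin{itemize}
\item $\psi$ identifies $\Omega/G$ with an open neighbourhood of $p$;
\item $\psi$ is unramified above $M-\CH$, and has index $m_i$ along every component of $\psi^{-1}(\CH_i)$.
\end{itemize}
Above a smooth point of $\CH$ lying on $\CH_i$, a chart is locally isomorphic to $\pi_{m_i}$. So, by Hartogs' theorem, an $m$-regular tensor or connection pulls back to a holomorphic one on the whole of $\Omega$.

\begin{lemma}\label{lem:charts}
There is a closed algebraic subset $\Sigma\subseteq\Sing\CH$, of codimension at least $3$ in $M$, such that every point of $M^\circ:=M-\Sigma$ has a chart.
\end{lemma}

\begin{proof}
Charts clearly exist outside $\Sing\CH$. Let $Z_0$ be the normalization of $M$ in the field generated by the $\delta_i^{1/m_i}$. It is a Galois cover of $M$, with group $G_0=\prod_i\BZ/m_i$, and it is klt by Lemma~\ref{lem:klt}. Take the closed subset of $Z_0$ given by (K3), and let $\Sigma$ be the intersection of its image with $\Sing\CH$.

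Let $p\in\Sing\CH-\Sigma$, and let $z\in Z_0$ be above $p$. Then $(Z_0,z)\simeq(\BC^n/G_1,0)$, where $G_1$ contains no reflection. Above the smooth locus of this germ, $(\BC^n,0)$ is the universal covering. Therefore every automorphism of $(Z_0,z)$ lifts to $(\BC^n,0)$. The lifts of the elements of $G_0$ fixing $z$ form a finite group $G$ of automorphisms of $(\BC^n,0)$, with quotient $(M,p)$. In suitable coordinates, $G$ is linear and unitary. The quotient map has the same ramification in codimension one as $Z_0\to M$. Its source and target are smooth, so it is unramified above $M-\CH$.
\end{proof}

\subsection{An invariant connection}\label{subsec:conn}

\begin{propo}\label{prop:conn}
There is a torsion-free $m$-regular connection $\nabla$ on $M-\CH$ which is invariant under the unit circle $S^1\subseteq\BC^*$.
\end{propo}

\begin{proof}
In a chart, the standard flat connection of $\Omega$ is $G$-invariant. It descends to a torsion-free $m$-regular connection on $\psi(\Omega)-\CH$. Two torsion-free $m$-regular connections differ by a section of $\CS$, and adding a section of $\CS$ to such a connection gives another one. So these connections form a torsor under $\CS$ over $M^\circ$. By Prop.~\ref{prop:vanish}, this torsor has a global section $\nabla_0$. Since $\Sigma\subseteq\Sing\CH$, this is an $m$-regular connection on all of $M-\CH$.

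For $t\in S^1$, the difference $S_t=t^*\nabla_0-\nabla_0$ is a global section of $\CS$. By the proof of Lemma~\ref{lem:poles}, $m$-regularity of a tensor means that certain Laurent coefficients vanish. So the average $\bar S$ of the $S_t$ over $S^1$ is a section of $\CS$, and we take $\nabla=\nabla_0+\bar S$.
\end{proof}

\section{The reflection group attached to a virtual reflection group}\label{sec:group}

\subsection{Nilpotence of the curvature}\label{subsec:nilp}

Consider a holomorphic connection $\nabla$ on the tangent bundle $T$ of a complex manifold, with curvature $R$. Its iterated covariant derivative $R_k=\nabla^kR$ is a tensor with $k+2$ vector arguments and values in the endomorphisms of $T$. We say that $\nabla$ has \emph{nilpotent curvature} if
\begin{equation}\label{eq:traces}\tag{*}
\tr\big(R_{k_1}(\cdots)\circ R_{k_2}(\cdots)\circ\dots\circ R_{k_l}(\cdots)\big)=0
\end{equation}
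for all $l\geq1$, all $k_1,\dots,k_l\geq0$ and all vector arguments.

\begin{lemma}\label{lem:traces}
The connection of Prop.~\ref{prop:conn} has nilpotent curvature.
\end{lemma}

\begin{proof}
The left-hand side of (\ref{eq:traces}) is a covariant tensor $\tau$ on $M-\CH$, with at least two arguments. It is $S^1$-invariant and $m$-regular, because $\nabla$ is. Since $m_i\leq\eps_i$, Property (\ref{eq:local}), Lemma~\ref{lem:poles}(b) and Hartogs' theorem show that $F^*\tau$ is holomorphic on $Y$. Every term $y^\alpha\,dy_{j_1}\otimes\dots\otimes dy_{j_b}$ of its Taylor expansion has positive weight. As $F^*\tau$ is invariant, it is zero.
\end{proof}

By continuity, the pull-back of $\nabla$ to a chart also has nilpotent curvature.

\begin{propo}\label{prop:filtration}
Let $\nabla$ be a connection with nilpotent curvature on a connected complex manifold of dimension $n$. There is a filtration $T=T^0\supseteq T^1\supseteq\dots\supseteq T^n=0$ by $\nabla$-stable subbundles, such that the induced connection on $\gr T=\bigoplus_j T^j/T^{j+1}$ is flat. It is compatible with local isomorphisms which preserve the connections.
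\end{propo}

\begin{proof}
Let $\fa$ be the sheaf of $\CO$-linear combinations of nonempty products of endomorphisms $R_k(\xi_1,\dots,\xi_{k+2})$, where the $\xi_i$ are local vector fields. Put $T^j=\fa^jT$. This construction is canonical. By the Leibniz rule, $\fa$ and the $T^j$ are stable under $\nabla$. Each $T^j$ is a sum of coherent subsheaves of $T$, so it is coherent.

By (\ref{eq:traces}), all the positive powers of a section of $\fa$ have trace zero. So, at each point, the values of these sections form an algebra of nilpotent matrices. Such an algebra is strictly triangular in some basis, hence $T^n=0$.

We check that $T^j$ is a subbundle near a point $x$. Let $\ell$ be the rank of the stalk $T^j_x$. Let $I\subseteq\CO_x$ be the ideal generated by the coordinates of all products $s_1\wedge\dots\wedge s_\ell$, with $s_i\in T^j_x$. It is nonzero. It is stable under all partial derivatives, because $T^j$ is stable under $\nabla$. Therefore $I=\CO_x$, and some $s_1,\dots,s_\ell$ are linearly independent at $x$. They span a direct summand of $T_x$ which is contained in $T^j_x$ and has the same rank, so it equals $T^j_x$. By coherence they span $T^j$ near $x$.

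Finally, the curvature maps $T^j$ into $T^{j+1}$, so it acts by zero on $\gr T$.
\end{proof}

\subsection{Uniformization}\label{subsec:unif}

Let $\gamma_i\in\pi_1(M-\CH)$ be a meridian around $\CH_i$, and let
\[ \Gamma=\pi_1(M-\CH)\,/\,\langle\!\langle\gamma_1^{m_1},\dots,\gamma_r^{m_r}\rangle\!\rangle . \]
The weights are positive, so for a ball $U$ around $0$, the inclusion of $U-\CH$ in $M-\CH$ is a homotopy equivalence. By Lemma~\ref{lem:klt} and (K4), the group $\Gamma$ is finite.

Let $q:Z\to M$ be the Galois cover branched along $\CH$ with group $\Gamma$. The winding numbers of the $\delta_i$ define a map $\Gamma\to\prod_i\BZ/m_i$, which shows that $\gamma_i$ has order exactly $m_i$ in $\Gamma$. Hence $Z$ is klt, by Lemma~\ref{lem:klt}. Put $Z^\circ=q^{-1}(M^\circ)$. A priori, $Z^\circ$ could have quotient singularities in codimension two; the connection rules them out.

\begin{lemma}\label{lem:develop}
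The space $Z^\circ$ is smooth and simply connected. The connection $\nabla$ lifts to a holomorphic connection on $Z^\circ$, with nilpotent curvature.
\end{lemma}

\begin{proof}
Let $\rho$ be the monodromy representation of the flat bundle $\gr T$ on $M-\CH$. Take a chart $\psi:\Omega\to M$ with group $G$, and put $\Omega'=\Omega-\psi^{-1}(\CH)$. There is an exact sequence
\[ 1\to\pi_1(\Omega')\to\pi_1(\Omega'/G)\to G\to1. \]
By Prop.~\ref{prop:filtration}, the pull-back of $\gr T$ to $\Omega'$ extends to the $G$-equivariant flat bundle $\gr T_\Omega$ on the ball $\Omega$. This bundle is trivialized by its horizontal sections, and evaluation at $0$ identifies them with $\gr T_0\Omega$. So on $\pi_1(\Omega'/G)$, the representation $\rho$ is given by the action of $G$ on $\gr T_0\Omega$. This action is faithful, because an element of its kernel is unipotent and of finite order. Thus the kernel of $\rho$ on $\pi_1(\Omega'/G)$ is exactly $\pi_1(\Omega')$.

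Applying this at the smooth points of $\CH$, we find $\rho(\gamma_i^{m_i})=1$. So $\rho$ factors through $\Gamma$, and for any chart the kernel of $\pi_1(\Omega'/G)\to\Gamma$ is contained in $\pi_1(\Omega')$. Conversely, $\pi_1(\Omega')$ is generated by meridians, and these map to conjugates of the $\gamma_i^{m_i}$. So this kernel equals $\pi_1(\Omega')$. It follows that each connected component of $q^{-1}(\Omega'/G)$ is isomorphic to $\Omega'$. By normality, each component of $q^{-1}(\Omega/G)$ is isomorphic to $\Omega$. This proves that $Z^\circ$ is smooth, and gives the claim about $\nabla$.

The group $\pi_1(q^{-1}(M-\CH))$ surjects onto $\pi_1(Z^\circ)$. It is generated by the conjugates of the $\gamma_i^{m_i}$. These are meridians around divisors of $Z^\circ$, so they are trivial in $\pi_1(Z^\circ)$.
\end{proof}

\begin{theo}\label{thm:main}
Let $A\subseteq B$ be a virtual reflection group, and let $2\leq m_i\leq\eps_i$ for all $i$. There exist a graded reflection group $W\subseteq\GL(V)$ and a graded isomorphism $A\simeq\BC[V]^W$ such that:
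\begin{enumerate}[(a)]
\item the branch locus $\CH$ is identified with the discriminant of $W$;
\item the pointwise stabilizer of a reflecting hyperplane above $\CH_i$ has order $m_i$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{lem:develop} and Prop.~\ref{prop:filtration}, the tangent bundle of $Z^\circ$ has a filtration with flat quotients. These quotients are trivial bundles, since $Z^\circ$ is simply connected. The affine variety $Z$ is Cohen-Macaulay by (K2), and $Z-Z^\circ$ has codimension at least $3$. So $H^1(Z^\circ,\CO)=0$ by (S), and every extension of trivial bundles on $Z^\circ$ splits. Hence the tangent bundle of $Z^\circ$ is trivial.

On a normal space, derivations extend across subsets of codimension at least $2$. So the analytic tangent sheaf of $Z$ is free, and by faithful flatness the algebraic one is locally free. By (K5), the variety $Z$ is smooth.

By Lemma~\ref{lem:graded}, $Z$ is a graded vector space $V$, on which $W:=\Gamma$ acts linearly and faithfully, with $\BC[V]^W=A$. As $A$ is a polynomial algebra, $W$ is generated by reflections \cite{ST}. Points (a) and (b) express the ramification of $q:V\to V/W$.
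\end{proof}

The choice $m=(2,\dots,2)$ is always allowed. So each virtual reflection group determines a canonical group generated by reflections of order $2$, namely the quotient of $\pi_1(M-\CH)$ by the squares of the meridians.

\subsection{Freeness and the $K(\pi,1)$ property}

\begin{coro}\label{cor:free}
For any virtual reflection group, $\CH$ and $\CK$ are free divisors, and $M-\CH$ and $Y-\CK$ are $K(\pi,1)$ spaces. The group $\pi_1(Y-\CK)$ is a subgroup of index $N$ in the braid group of a complex reflection group.
\end{coro}

\begin{proof}
By Thm.~\ref{thm:main}, $\CH$ is the discriminant of a reflection group. So it is free \cite[Ch.~6]{OT}, and its complement is a $K(\pi,1)$ whose fundamental group is the braid group \cite{Bessis}. The space $Y-\CK$ is a connected covering of degree $N$ of this complement.

Let $\xi_1,\dots,\xi_n$ be a basis of the module of vector fields tangent to $\CH$. Up to a scalar, their determinant is $\delta_1\cdots\delta_r$. By (\ref{eq:local}) and Hartogs' theorem, they lift to vector fields on $Y$ tangent to $\CK$. The determinant of the lifts is $\delta_1\cdots\delta_r/J$, which vanishes to order $e_Q-(e_Q-1)=1$ along each component $Q$ of $\CK$, and nowhere else. So $\CK$ is free, by Saito's criterion \cite{Saito}.
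\end{proof}

\section{Combinatorics of the fibers}\label{sec:fibers}

In this section, $W\subseteq\GL(V)$ is a graded reflection group, and $\BC[V]^W\subseteq B$ is a finite graded polynomial extension whose branch locus is contained in the discriminant of $W$. By Thm.~\ref{thm:main}, every virtual reflection group is of this form.

\subsection{Parabolic subextensions}

Let $\CA$ be the arrangement of reflecting hyperplanes of $W$, and $\CL$ its lattice of flats, ordered by reverse inclusion. For $L\in\CL$, we write $W_L$ for the pointwise stabilizer of $L$, and $L^\perp$ for the $W_L$-stable complement of $L$ in $V$. Both $L$ and $L^\perp$ are graded. Let $L^0$ be the set of points of $L$ lying in no flat of smaller dimension. Its image $\Lambda_L$ in $M=V/W$ is a connected manifold, the \emph{stratum} of $L$. Steinberg's theorem says that the stabilizer of any point of $L^0$ is $W_L$, and that it is a reflection group. Here is its virtual counterpart.

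\begin{propo}\label{prop:steinberg}
Near any point $y\in F^{-1}(\Lambda_L)$, the map $F$ is analytically isomorphic to $\mathrm{id}_L\times F'$, where $F'$ is the germ at the origin of a finite graded polynomial extension of $\BC[L^\perp]^{W_L}$. This extension is well-ramified if $F$ is. Moreover, $F^{-1}(\Lambda_L)\to\Lambda_L$ is a covering, and the image of $dF_y$ contains the tangent space to $\Lambda_L$.
\end{propo}

\begin{proof}
A point of $\Lambda_L$ has a neighbourhood $U_1\times U_2$, where $U_1$ is a ball in $L$ and $U_2$ is the quotient by $W_L$ of a ball in $L^\perp$. In this neighbourhood the stratum is $U_1\times\{0\}$, and the discriminant is $U_1\times(U_2\cap\CH')$, where $\CH'$ is the discriminant of $W_L$. A covering of $U_1\times(U_2-\CH')$ is pulled back from the second factor. So, by normality, $F^{-1}(U_1\times U_2)\simeq U_1\times Y'$, and $F=\mathrm{id}\times F'$ with $F':Y'\to U_2$ finite. This gives the last sentence of the statement, and shows that $Y'$ is smooth.

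The inclusion of $U_2-\CH'$ in $(L^\perp/W_L)-\CH'$ is a homotopy equivalence. So each component of $Y'$ extends to a cover of $L^\perp/W_L$ branched along $\CH'$. This cover is smooth at its vertex, hence it is a graded vector space by Lemma~\ref{lem:graded}. If $F$ is well-ramified, then it is ramified at every point above a branch point, and the same holds for this cover.
\end{proof}

We denote by $f(L)$ the number of points in a fiber of $F$ above $\Lambda_L$.

\subsection{A product formula}\label{subsec:formula}

Let $L$ be a flat, and let $\nu_1,\dots,\nu_k$ be the degrees of a homogeneous basis of $L^*$. With $\mu$ the M\"obius function of $\CL$, put
\[ P_L(s)=\prod_{i=1}^k\Big(1+\frac{s}{\nu_i}\Big),\qquad \chi_L(s)=\sum_{L'\in\CL,\ L'\subseteq L}\mu(L,L')\,P_{L'}(s). \]
When $V^*$ is in degree $1$, we have $\chi_L(s)=\chi(\CA^L,s+1)$, where $\chi(\CA^L,t)$ is the characteristic polynomial of the restriction of $\CA$ to $L$.

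\begin{theo}\label{thm:formula}
Let $w_1,\dots,w_n$ be the degrees of the variables of $B$. Then
\[ \sum_{L\in\CL}|W_L|\,f(L)\,\chi_L(s)=|W|\prod_{j=1}^n\Big(1+\frac{s}{w_j}\Big). \]
\end{theo}

\begin{proof}
We compute the Euler characteristic $\mathbf{e}$ of a Milnor fiber in two ways. Let $d$ be a large common multiple of the degrees of the generators of $\BC[V]^W$. The invariants of degree $d$ have no common zero in $V-\{0\}$. By Bertini's theorem and Euler's identity, a general invariant $g$ of degree $d$ restricts, on every flat $L$, to a function without critical points in $L-\{0\}$.

The theorem of Milnor and Orlik \cite{MO} gives $\mathbf{e}(L\cap\{g=1\})=1-P_L(-d)$; this also holds for $L=\{0\}$. By additivity of $\mathbf{e}$ and M\"obius inversion,
\[ \mathbf{e}(L^0\cap\{g=1\})=\begin{cases}1-\chi_L(-d)&\text{if }L=V^W,\\ -\chi_L(-d)&\text{otherwise.}\end{cases} \]

Now view $g$ as a function on $M$. At any nonzero point, its differential along the stratum is nonzero. By Prop.~\ref{prop:steinberg}, the function $g\circ F$ has no critical point in $Y-\{0\}$. So \cite{MO} gives
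\[ \mathbf{e}(\{g\circ F=1\})=1-\prod_{j=1}^n\Big(1-\frac{d}{w_j}\Big). \]
On the other hand, above $\Lambda_L$ the map $F$ is a covering of degree $f(L)$, and the map $V\to M$ is a covering of degree $|W|/|W_L|$. Hence
\[ \mathbf{e}(\{g\circ F=1\})=\sum_{L\in\CL}\frac{|W_L|}{|W|}f(L)\,\mathbf{e}(L^0\cap\{g=1\})=1-\sum_{L\in\CL}\frac{|W_L|}{|W|}f(L)\,\chi_L(-d). \]
In the last step we used $f(V^W)=|F^{-1}(0)|=1$. So the formula holds at $s=-d$ for infinitely many $d$, and both sides are polynomials in $s$.
\end{proof}

\begin{example}
Take $V^*$ in degree $1$ and $B=\BC[V]^W$, with invariant degrees $d_j$. Then $f=1$. With $t=s+1$, the left-hand side is $\sum_{w\in W}t^{\dim V^w}$, and we recover the formula of Shephard and Todd \cite{ST}, which equates this sum with $\prod_j(t+d_j-1)$.

In Example~\ref{ex:B2}, with $V^*$ in degree $1$, the weights of $x$ and $y$ are $1$ and $2/3$. The fibers have $12$ points generically, $5$ and $6$ points above the two components of $\CH$, and one point above $0$. The formula reads
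\[ 12s(s-2)+2(2\cdot5+2\cdot6)s+8=8(1+s)\Big(1+\frac{3s}{2}\Big). \]
\end{example}

\subsection{Chapoton's formula as a ramification formula}

Let $G$ be an irreducible well-generated complex reflection group of rank $n\geq2$, with invariant degrees $d_1\leq\dots\leq d_n=h$, and let $c$ be a Coxeter element of $G$. For a composition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$, let $\Fact_\lambda(c)$ be the set of factorizations $c=c_1\cdots c_k$ in which $c_i$ has reflection length $\lambda_i$. Let $\Fact_k(c)$ be the union of these sets over the compositions with $k$ parts. The lattice $\NC(G)$ is the interval below $c$ in the absolute order.

The morphism $\LL$ of $G$ takes its values in the space $V/\FS_n$ of centered configurations of $n$ points of $\BC$, where $V=\{x\in\BC^n\mid\sum x_i=0\}$. We use two results of Bessis \cite{Bessis}, as stated in \cite[Secs.~2 and 3]{RipLL}:
\begin{itemize}
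\item $\LL$ is a finite graded polynomial extension, unramified above the configurations of $n$ distinct points; when $V^*$ is in degree $1$, its source has weights $d_1/h,\dots,d_{n-1}/h$;
\item if the multiplicities of a configuration, read in lexicographic order, form the composition $\lambda$, then its fiber under $\LL$ is in bijection with $\Fact_\lambda(c)$.
\end{itemize}

\begin{coro}\label{cor:chapoton}
For all $p\geq0$, the number of multichains with $p$ terms in $\NC(G)$ is
\[ \sum_{k=1}^n\binom{p+1}{k}|\Fact_k(c)|=\prod_{i=1}^n\frac{d_i+ph}{d_i}. \]
\end{coro}

\begin{proof}
A multichain with $p$ terms amounts to a length-additive factorization of $c$ into $p+1$ possibly trivial factors. So these multichains are counted by the left-hand side.

We apply Thm.~\ref{thm:formula} with $W=\FS_n$ and $s=p$. A flat $L$ is a set partition of $\{1,\dots,n\}$. If it has $k$ blocks, of sizes $\lambda_1,\dots,\lambda_k$ in some order, then
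\[ |W_L|=\prod_i\lambda_i!\,,\qquad f(L)=|\Fact_\lambda(c)|,\qquad \chi_L(p)=p(p-1)\cdots(p-k+2). \]
There are $n!/\prod_i\lambda_i!$ ordered set partitions of type $\lambda$, and each set partition with $k$ blocks has $k!$ orderings. So the theorem gives
\[ \sum_{k=1}^n\frac{p(p-1)\cdots(p-k+2)}{k!}\,|\Fact_k(c)|=\prod_{i=1}^{n-1}\Big(1+\frac{ph}{d_i}\Big). \]
It remains to multiply both sides by $p+1=(d_n+ph)/d_n$.
\end{proof}

\section{Numerical constraints on well-ramified maps}

Through Thm.~\ref{thm:main}, the Shephard-Todd classification \cite{ST} lists all the possible branch loci of virtual reflection groups, together with their smallest ramification indices. Call a virtual reflection group \emph{indecomposable} if $(M,\CH)$ is not a graded product of two pairs of positive dimensions. The group $W$ is then irreducible, for every choice of $m$.

\begin{coro}
Consider an indecomposable virtual reflection group of rank $n\geq3$. Its branch locus has at most two irreducible components. All the $\eps_i$ are equal to $2$, except in the cases of Table~\ref{tab}, each of which occurs.
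\end{coro}

\begin{table}[!h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Rank & $\CH$ is the discriminant of & Smallest indices $(\eps_i)$ & Group $W$ for $m_i=\eps_i$\\
\hline
$n\geq3$ & $G(2e,e,n)$, $e\geq1$ & $(d,2)$, $d\geq3$ & $G(de,e,n)$\\
$3$ & $A_3$ & $(3)$ & $G_{25}$\\
$3$ & $B_3$ & $(2,3)$ & $G_{26}$\\
$4$ & $A_4$ & $(3)$ & $G_{32}$\\
\hline
\end{tabular}
\medskip
\caption{The cases where some $\eps_i$ exceeds $2$. When there are two components, the image of the coordinate hyperplanes comes first.}\label{tab}
\end{table}

\begin{proof}
Apply Thm.~\ref{thm:main} with $m_i=\eps_i$. An irreducible reflection group of rank at least $3$ has at most two orbits of hyperplanes. Those containing a reflection of order greater than $2$ are listed in the last column; see \cite[Ch.~6]{OT} for their discriminants. Each case is realized by the Galois extension $\BC[V]^W\subseteq\BC[V]$.
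\end{proof}

When all the weights are equal, very few branch loci remain.

\begin{coro}
Let $n\geq2$, and let $\varphi:\mathbb{P}^{n-1}\to\mathbb{P}^{n-1}$ be a nonconstant morphism such that every preimage of a critical value is a critical point. Then there are homogeneous coordinates $u_1,v_1,\dots,u_k,v_k,z_1,\dots,z_{n-2k}$, and an integer $l\leq n-2k$, such that the set of critical values has equation
\[ \prod_{i=1}^k u_iv_i(u_i+v_i)\ \prod_{j=1}^l z_j=0. \]
In particular, it is a union of at most $3n/2$ hyperplanes.
\end{coro}

\begin{proof}
A homogeneous lift of $\varphi$ to $\BC^n$ is a virtual reflection group in which all the $a_i$ have the same degree. Apply Thm.~\ref{thm:main} with all $m_i=2$. Each nontrivial irreducible factor of $W$ has only reflections of order $2$, and all its invariant degrees are equal. By the classification, it is either the group of order $2$ in rank one, or $G(4,2,2)$. The discriminant of $G(4,2,2)$ is the product of $4x^2y^2$, $(x^2-y^2)^2$ and their sum, and the first two are basic invariants. Finally, the isomorphism $M\simeq V/W$ is linear, because it is graded and all the generators have the same degree.
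\end{proof}

Two questions remain open here. A virtual reflection group is determined by a reflection group and a subgroup of finite index in its braid group, but we do not know which subgroups give a smooth cover. Also, our proof of Lemma~\ref{lem:traces} needs the grading, and we do not know whether Thm.~\ref{thm:main} holds for all well-ramified germs of holomorphic maps $(\BC^n,0)\to(\BC^n,0)$.

\end{document}
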